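\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf A short proof of the optimal vanishing viscosity rate for quadratic Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives an elementary proof of the $O(\eps\log\eps)$ vanishing viscosity rate of Chaintron and Daudin for quadratic Hamilton-Jacobi equations in $\R^d$, with the leading constant $d/2$.
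The difficult half of their theorem is the lower bound.
We obtain it from one identity: a suitable exponential of the error satisfies a continuity equation with a non-negative source, which can be integrated over a cone.
The argument uses no regularisation, adjoint equation, entropy or bound on second derivatives, and it applies to all Lipschitz data.
The upper bound comes from a single explicit control.
Two examples show that $d/2$ is the best constant on both sides.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $T>0$ is a time horizon, $d\geq 1$ is an integer, and $f,g:\R^d\to\R$ are Lipschitz functions with constants $L_f$, $L_g$.
We compare the solution of the viscous equation
\begin{equation}\label{eq:HJeps}
-\partial_t\varphi^\eps_t+\tfrac12|\nabla\varphi^\eps_t|^2-f=\tfrac{\eps}{2}\Delta\varphi^\eps_t,\qquad \varphi^\eps_T=g,
\end{equation}
with its limit as $\eps\to0$, which is the viscosity solution of
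\begin{equation}\label{eq:HJ0}
-\partial_t\varphi^0_t+\tfrac12|\nabla\varphi^0_t|^2-f=0,\qquad \varphi^0_T=g.
\end{equation}
We start from the same classical facts as \cite{CD25a}, for which we refer to \cite{Lio82,BC97,FS06}.
The function $\varphi^\eps$ is continuous on $[0,T]\times\R^d$ and $\mathcal C^{1,2}$ on $[0,T)\times\R^d$.
The function $\varphi^0$ is locally Lipschitz on $[0,T]\times\R^d$ and satisfies \eqref{eq:HJ0} almost everywhere (a.e.).
Moreover,
\begin{equation}\label{eq:Lip}
\forall t\in[0,T],\qquad \varphi^\eps_t \text{ and } \varphi^0_t \text{ are $L$-Lipschitz, where } L:=L_g+TL_f.
\end{equation}
These facts and the control formula \eqref{eq:control} below are the only results on \eqref{eq:HJeps}-\eqref{eq:HJ0} that the proof of our theorem uses.

The classical estimate on $\varphi^\eps-\varphi^0$ is $O(\sqrt\eps)$, and Chaintron and Daudin \cite[Theorem 1.2]{CD25a} improved it to $O(\eps\log\eps)$.
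We prove their theorem in the following stronger form.
For $\lambda\geq0$, we say that $f$ is $\lambda$-semiconcave if $f-\frac\lambda2|\cdot|^2$ is concave.

\begin{theorem}[Optimal rate]\label{thm:main}
Let $f$, $g$ be Lipschitz, let $\eps\in(0,1]$, and let $(t,x)\in[0,T]\times\R^d$.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:low} With $C_-:=2L+\frac d2\log(1+LT)$,
\[ \varphi^\eps_t(x)-\varphi^0_t(x)\geq \tfrac d2\,\eps\log\eps-C_-\,\eps. \]
\item\label{it:up} If $f$ is also $\lambda_f$-semiconcave, then with $C_+:=\sqrt d\,L_g+\frac d4\lambda_fT^2+\frac d2\log(1+T)$,
\[ \varphi^\eps_t(x)-\varphi^0_t(x)\leq -\tfrac d2\,\eps\log\eps+C_+\,\eps. \]
\end{enumerate}
In particular, if $f$ is semiconcave and $\eps_0\in(0,1)$, then
\begin{equation}\label{eq:rate}
\forall\eps\in(0,\eps_0],\qquad \sup_{[0,T]\times\R^d}|\varphi^\eps-\varphi^0|\leq -C_{\mathrm{opt}}\,\eps\log\eps,
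\qquad C_{\mathrm{opt}}:=\frac d2+\frac{\max(C_-,C_+)}{|\log\eps_0|}.
\end{equation}
\end{theorem}

This covers both cases of \cite[Theorem 1.2]{CD25a}: semiconcave $f$ and $g$, and $f\equiv0$ with $g$ only Lipschitz.
There, \eqref{eq:rate} is written for all $\eps\in(0,1]$.
That range is a slip, since the right-hand side vanishes at $\eps=1$ while the error need not (Proposition \ref{pro:ex}-\ref{it:exlow}), and the sequel \cite{CD25b} takes $\eps_0=1/2$.
The bounds \ref{it:low} and \ref{it:up} hold on the whole of $(0,1]$.

The proof of \ref{it:low} rests on the inequality
\[ \partial_t\rho\geq\nabla\cdot(\rho\nabla\varphi^\eps),\qquad\text{where}\quad \rho:=e^{2(\varphi^0-\varphi^\eps)/\eps}, \]
which is obtained by subtracting the two equations.
Since $\rho_T=1$ and $|\nabla\varphi^\eps|\leq L$, the mass of $\rho_t$ in a unit ball is bounded independently of $\eps$.
By \eqref{eq:Lip}, $\rho_t$ varies by at most a constant factor on a ball of radius $\eps$.
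Hence $\rho_t\leq C\eps^{-d}$, which is \ref{it:low}.
The details are in Section \ref{subsec:low}, after the proof of the upper bound in Section \ref{subsec:up}.
Section \ref{sec:ex} shows that $d/2$ cannot be lowered in either bound, and that \ref{it:up} fails for general Lipschitz $f$.

\subsection{Earlier results and proofs}

The $O(\sqrt\eps)$ estimate goes back to Fleming \cite{Fle64} and, in the theory of viscosity solutions, to Crandall and Lions \cite{CL84}.
For semiconcave solutions, the error is $O(\eps)$ from above \cite{Lio82} and in $L^1$ \cite{LT01,CGM23}.
Expansions in $\eps$ away from the singularities of $\varphi^0$ are given in \cite{Fle71}.
For $d=1$ and $f\equiv0$, the uniform rate $O(\eps\log\eps)$ was derived from the Cole-Hopf formula in \cite[Proposition 4.4]{QSTY24}.

Two methods have given this rate in every dimension for general semiconcave $f$.
Chaintron and Daudin \cite{CD25a,CD25b} regularise $\varphi^0$ by sup-convolution and integrate the error against a Fokker-Planck flow started from a Dirac mass.
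They control the resulting Laplacian term through semiconcavity and the entropy of the flow, with a separate argument for short times.
Cirant and Goffi \cite{CG25}, working on the torus, differentiate the equation in $\eps$ and use the nonlinear adjoint method, with weighted Hessian estimates and entropy bounds for the adjoint density.
These methods have been adapted to discounted equations \cite{WZ25} and to degenerate viscous equations \cite{Qi26}.
Related estimates in periodic homogenisation are proved in \cite{LTY26} and in \cite{SR26}, where the lower bound uses a soft minimum of finitely many comparison functions.
Several of these works treat more general equations than \eqref{eq:HJeps}.

The status of the constant $d/2$ deserves a comment.
It is stated in \cite{CD25a}, but the proof of Proposition 2.3-(ii) there bounds the mean square displacement of a diffusion by $O(\eps)$.
This bound fails for $f\equiv0$ and linear $g\neq0$, because the drift is then a non-zero constant.
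The sequel \cite[Theorem 1.2]{CD25b} states the lower bound with $d$ in place of $d/2$, and the example in both papers gives $(d-1)/2$.
Theorem \ref{thm:main} and Proposition \ref{pro:ex} show that the value $d/2$ first announced is correct and optimal.

\subsection{The control formula}

Fix $(t,x)$ and a $d$-dimensional Brownian motion $(B_s)_{t\leq s\leq T}$ with $B_t=0$.
For every $\eps\geq0$,
\begin{equation}\label{eq:control}
\varphi^\eps_t(x)=\inf_\alpha\E\bigg[\int_t^T\Big(\tfrac12|\alpha_s|^2+f(X_s)\Big)\dd s+g(X_T)\bigg],
\qquad X_s:=x+\int_t^s\alpha_u\,\dd u+\sqrt\eps B_s,
\end{equation}
see \cite{FS06,BC97}.
The infimum is over progressively measurable square-integrable controls when $\eps>0$, and over deterministic controls in $L^2((t,T),\R^d)$ when $\eps=0$.
For $\eps>0$ we only need the inequality $\leq$, which follows from It\^o's formula for $\varphi^\eps_s(X_s)$ and from $\frac12|p|^2+\alpha\cdot p\geq-\frac12|\alpha|^2$.
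Formula \eqref{eq:control} plays no part in the lower bound.

\subsection{Comparison with heat kernel estimates}

The quantity $\rho$ has a classical ancestor.
The function $u:=e^{-\varphi^\eps/\eps}$ solves the linear equation $\partial_tu+\frac\eps2\Delta u=\eps^{-1}fu$, and $\rho=u^2e^{2\varphi^0/\eps}$.
For the heat equation, $\int u^2e^{\xi}$ is monotone in time whenever $\xi$ is a subsolution of a suitable Hamilton-Jacobi equation.
This is the \emph{integral maximum principle} behind Gaussian bounds for heat kernels \cite{Aro67,Dav87,Gri94}, and Agmon's estimate \cite{Agm82} is its stationary counterpart.
Proposition \ref{pro:key} is a version of this principle, localised on a cone as in Kruzhkov's work on conservation laws \cite{Kru70}.
Our contribution is the observation that the choice $\xi=2\varphi^0/\eps$, together with \eqref{eq:Lip}, gives the sharp vanishing viscosity rate.
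We do not know of an earlier use of the principle for this purpose.

\subsection{Extensions and remaining questions}

\begin{itemize}
\item The lower bound is proved without the Cole-Hopf transform.
Remark \ref{rem:convex} adapts it to uniformly convex Hamiltonians, at the price of a semiconcavity bound on $\varphi^\eps$.
We do not know whether the argument can avoid that bound outside the quadratic case.
\item We use in an essential way that \eqref{eq:HJ0} is of first order and holds a.e.
We do not address the degenerate second-order limits of \cite{Qi26}, or the questions on mean-field control raised in \cite{CD25a}.
\end{itemize}

\section{Proof of the main result}

\subsection{Semiconcave running cost: the upper bound}\label{subsec:up}

We follow a deterministic trajectory and pull the noise back towards it with the drift of a Brownian bridge.
This kind of feedback is familiar from control proofs of lower bounds on transition densities, see e.g.\ \cite{She91}.

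\begin{lemma}[Upper bound]\label{lem:up}
If $f$ is $\lambda_f$-semiconcave, then for all $\eps>0$ and $(t,x)\in[0,T]\times\R^d$,
\[ \varphi^\eps_t(x)-\varphi^0_t(x)\leq\frac{d\eps}2\log\Big(1+\frac{T-t}\eps\Big)+\Big(\sqrt d\,L_g+\frac d4\lambda_fT^2\Big)\eps. \]
\end{lemma}

\begin{proof}
For $s\in[t,T]$, set $h_s:=T+\eps-s$ and $Z_s:=\sqrt\eps\,h_s\int_t^sh_u^{-1}\dd B_u$.
Then $\dd Z_s=-h_s^{-1}Z_s\,\dd s+\sqrt\eps\,\dd B_s$ and $\E Z_s=0$.
By It\^o's isometry,
\[ \E|Z_s|^2=d\eps\,\frac{h_s\,(s-t)}{h_t}\leq d\eps\min(h_s,s-t). \]
Let $a\in L^2((t,T),\R^d)$ be a deterministic control, with trajectory $\gamma_s:=x+\int_t^sa_u\,\dd u$.
In \eqref{eq:control}, the control $\alpha_s:=a_s-Z_s/h_s$ produces $X=\gamma+Z$, and
\[ \E|\alpha_s|^2\leq|a_s|^2+\frac{d\eps}{h_s},\qquad
\E f(X_s)\leq f(\gamma_s)+\frac{\lambda_f}2\,d\eps\,(s-t),\qquad
\E g(X_T)\leq g(\gamma_T)+L_g\sqrt d\,\eps. \]
The first bound holds because $Z_s$ is centred.
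The second is Jensen's inequality for the concave function $z\mapsto f(\gamma_s+z)-\frac{\lambda_f}2|z|^2$.
The third uses $\E|Z_T|^2\leq d\eps h_T=d\eps^2$.
We insert these bounds in \eqref{eq:control}, note that $\int_t^Th_s^{-1}\dd s=\log(1+\frac{T-t}\eps)$, and take the infimum over $a$.
\end{proof}

\subsection{Lipschitz data: the lower bound}\label{subsec:low}

Here $f$ and $g$ are only Lipschitz.
We fix $\eps>0$ and set
\[ w:=\varphi^0-\varphi^\eps,\qquad \rho:=e^{2w/\eps}. \]
Both functions are locally Lipschitz on $[0,T)\times\R^d$ and continuous up to time $T$, where $\rho_T\equiv1$.
We write $D(x,r)$ for the ball of centre $x$ and radius $r$, and $\omega_d$ for the volume of $D(0,1)$.

\begin{proposition}[Key mass bound]\label{pro:key}
For all $(t,x)\in[0,T]\times\R^d$ and $r>0$,
\[ \int_{D(x,r)}\rho_t(y)\,\dd y\leq\omega_d\,\big(r+L(T-t)\big)^d. \]
\end{proposition}

\begin{proof}
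Subtracting \eqref{eq:HJeps} from \eqref{eq:HJ0} and writing $\nabla\varphi^0=\nabla\varphi^\eps+\nabla w$, we get
\[ \partial_tw=\nabla\varphi^\eps\cdot\nabla w+\tfrac\eps2\Delta\varphi^\eps+\tfrac12|\nabla w|^2\qquad\text{a.e.} \]
After multiplication by $2\rho/\eps$, the first two terms on the right form a divergence:
\begin{equation}\label{eq:key}
\partial_t\rho=\nabla\varphi^\eps\cdot\nabla\rho+\rho\,\Delta\varphi^\eps+\tfrac1\eps\rho|\nabla w|^2\;\geq\;\nabla\cdot(\rho\nabla\varphi^\eps)\qquad\text{a.e.}
\end{equation}
For $s\in[t,T]$, let $D_s:=D(x,r+L(s-t))$, with outer unit normal $n$, and let $M(s):=\int_{D_s}\rho_s$.
The function $M$ is continuous on $[t,T]$ and locally Lipschitz on $[t,T)$.
By Fubini's theorem, for a.e.\ $s$, \eqref{eq:key} holds a.e.\ in $D_s$.
For such $s$, we differentiate $M$ by dominated convergence and apply the divergence theorem to the locally Lipschitz field $\rho_s\nabla\varphi^\eps_s$:
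\[ M'(s)=\int_{D_s}\partial_s\rho_s+L\int_{\partial D_s}\rho_s\;\geq\;\int_{\partial D_s}\rho_s\,\big(\nabla\varphi^\eps_s\cdot n+L\big)\;\geq\;0, \]
where the last step is \eqref{eq:Lip}.
Hence $M(t)\leq M(T)$, and $M(T)$ is the volume of $D_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Lip}, $w_t\geq w_t(x)-2L\eps$ on $D(x,\eps)$.
Proposition \ref{pro:key} with $r=\eps\leq1$ therefore gives
\[ \eps^d\,e^{2w_t(x)/\eps-4L}\leq(1+LT)^d, \]
and \ref{it:low} follows by taking logarithms.
Item \ref{it:up} follows from Lemma \ref{lem:up}, since $1+\frac{T-t}\eps\leq\frac{1+T}\eps$.
Finally, \eqref{eq:rate} follows from \ref{it:low} and \ref{it:up}, since $|\log\eps|\geq|\log\eps_0|$ for $\eps\leq\eps_0$.
\end{proof}

The theorem is now proved, and the rest of the note is complementary.

\begin{rem}[Origin of the logarithm]
Proposition \ref{pro:key} with $r=1$ and Markov's inequality show that, for every $k>0$,
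\[ \big|\{y\in D(x,1):\varphi^0_t(y)-\varphi^\eps_t(y)\geq k\eps\}\big|\leq\omega_d(1+LT)^d\,e^{-2k}. \]
Thus $(\varphi^0_t-\varphi^\eps_t)/\eps$ has an exponential upper tail, uniformly in $\eps$.
The level $k=\frac d2|\log\eps|$ is the one at which this bound becomes comparable to the volume of a ball of radius $\eps$.
\end{rem}

\begin{rem}[Uniformly convex Hamiltonians]\label{rem:convex}
Replace $\frac12|p|^2-f(x)$ by a $\mathcal C^2$ Hamiltonian $H(x,p)$.
Assume, as in \cite{CD25b}, that $\varphi^\eps_t$ and $\varphi^0_t$ are $L$-Lipschitz and that $\nabla^2\varphi^\eps\leq\lambda\,\mathrm{Id}$, for some $L,\lambda\geq0$.
Assume also that, for $|p|\leq L$ and some positive constants $\theta$, $\Theta$, $V$, $K$,
\[ \theta\,\mathrm{Id}\leq\nabla^2_{pp}H\leq\Theta\,\mathrm{Id},\qquad|\nabla_pH|\leq V,\qquad\nabla_x\cdot\nabla_pH\leq K. \]
Set $b:=\nabla_pH(\cdot,\nabla\varphi^\eps)$ and $K':=K+d\lambda(\Theta-\theta)$.
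Convexity gives $\partial_tw\geq b\cdot\nabla w+\frac\eps2\Delta\varphi^\eps$, while
\[ \nabla\cdot b\leq K+\theta\Delta\varphi^\eps+\mathrm{Tr}\big[(\nabla^2_{pp}H-\theta\,\mathrm{Id})\nabla^2\varphi^\eps\big]\leq\theta\Delta\varphi^\eps+K'. \]
Hence $\rho:=e^{2\theta w/\eps-K'(T-t)}$ satisfies $\partial_t\rho\geq\nabla\cdot(\rho b)$ and $\rho_T\equiv1$.
The same proof, with balls growing at speed $V$, yields
\[ \varphi^0-\varphi^\eps\leq\frac{d\eps}{2\theta}\log\Big(1+\frac{VT}\eps\Big)+\Big(2L+\frac{K'T}{2\theta}\Big)\eps. \]
\end{rem}

\section{Explicit examples and optimality of the constant}\label{sec:ex}

When $f\equiv0$, the Cole-Hopf and Hopf-Lax formulas at $(t,x)=(0,0)$ read
\begin{equation}\label{eq:explicit}
\varphi^\eps_0(0)=\frac{d\eps}2\log(2\pi\eps T)-\eps\log\int_{\R^d}e^{-G(y)/\eps}\,\dd y,\qquad\varphi^0_0(0)=\min_{\R^d}G,
\end{equation}
where $G(y):=g(y)+\frac{|y|^2}{2T}$.
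In \cite[Proposition 3.1]{CD25a}, the constant $(d-1)/2$ comes from a function $G$ that is minimal on a sphere.
To reach $d/2$, we make $G$ minimal on a ball.

\begin{proposition}\label{pro:ex}
Let $f\equiv0$ and $e(\eps):=\varphi^\eps_0(0)-\varphi^0_0(0)$.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:exlow} Let $g(y):=-\frac{|y|^2}{2T}$ for $|y|\leq T$ and $g(y):=\frac T2-|y|$ for $|y|>T$, which is concave and $1$-Lipschitz.
Then $e(\eps)<0$ for every $\eps>0$, and $e(\eps)=\frac d2\eps\log\eps+O(\eps)$ as $\eps\to0$.
\item\label{it:exup} Let $g(y):=|y|$. Then $e(\eps)=-\frac d2\eps\log\eps+O(\eps)$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:exlow} Here $G(y)=\frac1{2T}(|y|-T)_+^2$, so $\varphi^0_0(0)=0$.
Since $g<0$ away from the origin, the integral in \eqref{eq:explicit} exceeds $(2\pi\eps T)^{d/2}$, and $e(\eps)<0$.
The integral is also at least $\omega_dT^d$, so $e(\eps)\leq\frac d2\eps\log\eps+O(\eps)$.
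Theorem \ref{thm:main}-\ref{it:low} gives the reverse inequality.
\medskip

\ref{it:exup} Again $\varphi^0_0(0)=0$.
The integral in \eqref{eq:explicit} is at most $\int_{\R^d}e^{-|y|/\eps}\,\dd y=d!\,\omega_d\,\eps^d$, so $e(\eps)\geq-\frac d2\eps\log\eps+O(\eps)$.
Theorem \ref{thm:main}-\ref{it:up} gives the reverse inequality.
\end{proof}

\begin{rem}[The upper bound fails for Lipschitz $f$]
Take $f(x)=|x|$ and $g\equiv0$, so that $\varphi^0_0(0)=0$.
By the Feynman-Kac formula, Brownian scaling and the Markov property,
\[ e^{-\varphi^\eps_0(0)/\eps}=\E\exp\Big(-\int_0^{T\eps^{-1/3}}|B_s|\,\dd s\Big)\leq\kappa^{\lfloor T\eps^{-1/3}\rfloor},\qquad
\kappa:=\sup_{y\in\R^d}\E\exp\Big(-\int_0^1|y+B_s|\,\dd s\Big). \]
The last expectation is continuous in $y$, is less than $1$, and vanishes at infinity, so $\kappa<1$.
Hence $\varphi^\eps_0(0)-\varphi^0_0(0)\geq c\,\eps^{2/3}$ for some $c>0$ and all small $\eps$.
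\end{rem}

\begin{thebibliography}{QSTY24}
\addcontentsline{toc}{section}{References}

\bibitem[Agm82]{Agm82} S. Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[Aro67]{Aro67} D. G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967).

\bibitem[BC97]{BC97} M. Bardi and I. Capuzzo-Dolcetta. \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}. Birkh\"auser, 1997.

\bibitem[CGM23]{CGM23} F. Camilli, A. Goffi and C. Mendico. Quantitative and qualitative properties for Hamilton-Jacobi PDEs via the nonlinear adjoint method. arXiv:2307.12932, 2023.

\bibitem[CD25a]{CD25a} L.-P. Chaintron and S. Daudin. Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton-Jacobi equations. arXiv:2502.09103, 2025.

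\bibitem[CD25b]{CD25b} L.-P. Chaintron and S. Daudin. Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations. arXiv:2506.13255, 2025.

\bibitem[CG25]{CG25} M. Cirant and A. Goffi. Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case. arXiv:2502.15495, 2025.

\bibitem[CL84]{CL84} M. G. Crandall and P.-L. Lions. Two approximations of solutions of Hamilton-Jacobi equations. \emph{Math. Comp.} 43 (1984).

\bibitem[Dav87]{Dav87} E. B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987).

\bibitem[Fle64]{Fle64} W. H. Fleming. The convergence problem for differential games, II. In \emph{Advances in Game Theory}, Princeton University Press, 1964.

\bibitem[Fle71]{Fle71} W. H. Fleming. Stochastic control for small noise intensities. \emph{SIAM J. Control} 9 (1971).

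\bibitem[FS06]{FS06} W. H. Fleming and H. M. Soner. \emph{Controlled Markov Processes and Viscosity Solutions}. Second edition, Springer, 2006.

\bibitem[Gri94]{Gri94} A. Grigor'yan. Integral maximum principle and its applications. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994).

\bibitem[Kru70]{Kru70} S. N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.} 10 (1970).

\bibitem[LT01]{LT01} C.-T. Lin and E. Tadmor. $L^1$-stability and error estimates for approximate Hamilton-Jacobi solutions. \emph{Numer. Math.} 87 (2001).

\bibitem[Lio82]{Lio82} P.-L. Lions. \emph{Generalized Solutions of Hamilton-Jacobi Equations}. Pitman, 1982.

\bibitem[LTY26]{LTY26} Z. Liu, H. V. Tran and Y. Yu. Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton-Jacobi equations. arXiv:2604.19948, 2026.

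\bibitem[Qi26]{Qi26} J. Qi. Convergence rates for vanishing viscosity approximations of possibly degenerate viscous Hamilton-Jacobi equations. arXiv:2607.05186, 2026.

\bibitem[QSTY24]{QSTY24} J. Qian, T. Sprekeler, H. V. Tran and Y. Yu. Optimal rate of convergence in periodic homogenization of viscous Hamilton-Jacobi equations. \emph{Multiscale Model. Simul.} 22 (2024).

\bibitem[SR26]{SR26} \emph{Sharp rates for homogenization of viscous Hamilton-Jacobi equations with power-law kinetic energy}. Preprint, arXiv:2612.24880, 2026.

\bibitem[She91]{She91} S.-J. Sheu. Some estimates of the transition density of a nondegenerate diffusion Markov process. \emph{Ann. Probab.} 19 (1991).

\bibitem[WZ25]{WZ25} Z. Wang and J. Zhang. On the vanishing viscosity limit of Hamilton-Jacobi equations with nearly optimal discount. arXiv:2509.17402, 2025.

\end{thebibliography}

\end{document}
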